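\documentclass{amsart}
\usepackage{amssymb}

\def\bC{\mathbf{C}}
\def\bR{\mathbf{R}}
\def\fH{\mathfrak{H}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\hb{\hbar}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\epsilon}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[The semiquantum Brenier theorem]{The Brenier Theorem for the Semiquantum Pseudometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
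We describe the optimal couplings for the pseudometric $\cE_\hb$ of Golse and Paul, which compares a phase space density $f$ with a density operator $R$. For all data with finite second moments we construct an optimal Kantorovich potential. Optimal couplings consist of its ground states, and their barycenter is the gradient of its semiquantum Legendre transform. We then ask whether, as in Brenier's theorem, the optimal coupling is unique and sends each point to a pure state. In one degree of freedom this holds whenever the potentials are bounded, and for all data when the quantum marginal is imposed by a trace norm penalty. The reason is that almost all translates of the harmonic oscillator keep a simple spectrum under an arbitrary bounded perturbation. In every dimension it holds for generic $R$, for finite mixtures of coherent states, and for phase invariant data with $R$ injective. It is false in general: some injective $R$ admit no pure optimal coupling, and for $d\ge8$ bounded potentials can have degenerate ground states on an open set.
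\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Two probability densities $f,g$ on $\bR^{2d}$ with finite second moments are at Monge-Kantorovich distance
$$
\MKd(f,g)=\Big(\min_\pi\iint|z-z'|^2\pi(dz,dz')\Big)^{1/2},
$$
where $\pi$ runs over their couplings. The minimizers are described by the theorems of Knott and Smith \cite{KS} and of Brenier \cite{Brenier}. The dual problem has a solution, given by a convex function $a$. A coupling is optimal exactly when it is carried by the graph of $\partial a$. There is only one such coupling, and it sends the point $z$ to the single point $\nabla a(z)$.

After the construction of a quantum analogue $MK_\hb$ of $\MKd$ in \cite{GMP}, Golse and Paul \cite{GP17} quantized $g$ alone. One replaces
\begin{itemize}
\item $g$ by a density operator $R$ on $\fH=L^2(\bR^d_y)$, and $z'$ by $Z=(y,-i\hb\nabla_y)$;
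\item the cost by the harmonic oscillator $c(z)=|Z-z|^2$ centered at $z=(q,p)$;
\item the couplings by the set $\cC(f,R)$ of measurable operator-valued functions $Q(z)\ge0$ such that $\Tr Q(z)=f(z)$ a.e. and $\int Q(z)dz=R$.
\end{itemize}
If $f$ has finite second moments and $\Tr(|Z|^2R)<\infty$, then by \cite[Theorem 6.1]{GP}
\begin{equation}\label{dual}
\begin{aligned}
\cE_\hb(f,R)^2:=&\min_{Q\in\cC(f,R)}\int\Tr(c(z)Q(z))dz\\
=&\sup_{\tilde a(z)+\tilde B\le c(z)}\Big(\int\tilde a(z)f(z)dz+\Tr(\tilde BR)\Big).
\end{aligned}
\end{equation}
The minimum is attained. The supremum is over $\tilde a\in C_b(\bR^{2d};\bR)$ and $\tilde B=\tilde B^*\in\cL(\fH)$.

Pure states are the points of the quantum side. The analogue of a transport map is therefore a \emph{pure} coupling, $Q(z)=f(z)|\psi_z\ra\la\psi_z|$ with $\|\psi_z\|=1$. We say that $(f,R)$ has the \emph{Brenier property} if it has only one optimal coupling and this coupling is pure. In \cite[Section 9]{GP} this structure is derived from two assumptions:
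\begin{itemize}
\item[(H1)] the supremum in \eqref{dual} is attained;
\item[(H2)] the lowest eigenvalue of $c(z)-\tilde B$ is simple.
\end{itemize}
Under a further smoothness assumption, $\la\psi_z|Z|\psi_z\ra$ is identified there with a gradient. The present paper examines what is true without these assumptions.

\smallskip
\textit{The Knott-Smith theorem needs no assumption} (Theorem \ref{T-KS}). There is always an optimal potential $B$, which is a quadratic form taking the place of $\frac12(|Z|^2-\tilde B)$. A coupling is optimal if and only if $Q(z)$ is made of ground states of $B-z\cdot Z$. Every optimal coupling satisfies
$$
\Tr(ZQ(z))=f(z)\nabla a(z),\qquad a(z)=\sup_{\|\psi\|=1}\big(z\cdot\la\psi|Z|\psi\ra-B[\psi]\big).
$$

\smallskip
\textit{In one degree of freedom, \textup{(H2)} is automatic} (Theorem \ref{T-Simple}). For \emph{every} bounded self-adjoint $V$ on $L^2(\bR)$, all the eigenvalues of $c(z)-V$ are simple when $z$ avoids countably many analytic arcs. Hence (H1) alone gives the Brenier property, with a transport map which is real analytic off a closed null set (Theorem \ref{T-Brenier}). If the constraint $\int Q=R$ is replaced by a penalty $\Lambda\|\int Q-R\|_1$, of any strength, the same conclusion holds for all $f$ and $R$ (Theorem \ref{T-Penal}).

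\smallskip
\textit{In every dimension, the Brenier property is generic} (Theorem \ref{T-AllD}). For each $f$ it holds for a residual set of density operators, and for all finite mixtures of coherent states. It also holds for phase invariant data with $R$ injective.

\smallskip
\textit{The Brenier property fails in general} (Theorems \ref{T-Zak} and \ref{T-Eight}). For $d=1$ and any exponentially decaying $f$, there is an injective $R$ whose only optimal coupling has rank four. For slowly decaying $f$, uniqueness can fail. For $d\ge8$, (H1) no longer implies the Brenier property.

\smallskip
The closest earlier work besides \cite{GP} is that of Caglioti, Golse and Paul \cite{CGP}. They construct generalized optimal potentials for $MK_\hb$ on Gelfand triples, and obtain a Brenier type identity when these potentials are bounded or the densities have finite rank. The lecture notes \cite{Golse} present the notion of a quantum transport map as still to be clarified. Borsoni \cite{Borsoni} interprets $\cE_\hb^2$ as a convex roof. Gradients of convex functions appear as barycenters in classical weak transport \cite{GJ}.

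Two questions are not settled here. We have no general criterion for (H1) in terms of $f$ and $R$, and we do not know whether (H1) implies the Brenier property for $2\le d\le7$.

\section{Preliminaries}

\subsection{Notation}
Dilating $y$ and $z$ by $\sqrt\hb$ reduces all our statements to $\hb=1$, which we assume from now on. Let $\cW$ be the form domain of the harmonic oscillator, with $\|\psi\|_\cW^2=\|\psi\|^2+\sum_j\|Z_j\psi\|^2$. We write $\cP_2^{ac}$ for the probability densities on $\bR^{2d}$ with finite second moments, and $\cD_2$ for the density operators with $\Tr(|Z|^2R)<\infty$.

Set $A_j=(y_j+\partial_{y_j})/\sqrt2$, $N=\sum_jA_j^*A_j$ and $\zeta=(q+ip)/\sqrt2\in\bC^d$. Then
\begin{equation}\label{ladder}
|Z|^2=2N+d,\qquad z\cdot Z=\bar\zeta\cdot A+\zeta\cdot A^*.
\end{equation}
The coherent states are the joint eigenvectors of the $A_j$. The coefficients of $\psi$ in the Hermite basis are denoted by $\psi_\nu$.

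\subsection{Potentials}
\begin{Def}
A \emph{potential} is a lower semicontinuous function $B:\cW\to(-\infty,+\infty]$ with the following properties. The set $\Dom B=\{B<\infty\}$ is a nonzero linear space, $B$ is a Hermitian quadratic form on it, and $B[\psi]\ge-C\|\psi\|^2_\cW$ for some $C$. Its semiquantum Legendre transform is the convex function
$$
B^*(z)=\sup_{\psi\in\Dom B,\ \|\psi\|=1}\big(z\cdot\la\psi|Z|\psi\ra-B[\psi]\big).
$$
When $B^*(z)<\infty$, the form $H_z=B-z\cdot Z+B^*(z)$ is nonnegative. Its null space $G_z$ is the \emph{ground space} at $z$.
\end{Def}

Let $T=\sum_k\tau_k|e_k\ra\la e_k|$ be the spectral decomposition of a nonnegative operator, with $\tau_k>0$ and $\sum_k\tau_k\|e_k\|_\cW^2<\infty$. We set $\Tr(BT)=\sum_k\tau_kB[e_k]$, and we say that $T$ is \emph{carried by} $G_z$ if all the $e_k$ belong to $G_z$.

The form $t=B+(C+1)\|\cdot\|^2_\cW$ is convex, coercive and lower semicontinuous on $\cW$. Extended by $+\infty$, it is therefore lower semicontinuous on $\fH$, and it is the increasing limit of the forms of bounded nonnegative operators. The same is true of $\|\cdot\|_\cW^2$. By monotone convergence, for $R\in\cD_2$ and $Q\in\cC(f,R)$,
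\begin{equation}\label{fubini}
\int\Tr(BQ(z))dz=\Tr(BR).
\end{equation}
In particular
$$
\int\Tr(c(z)Q(z))dz=\int|z|^2f(z)dz+\Tr(|Z|^2R)-2\,\cI(Q),
$$
where $\cI(Q)=\int z\cdot\Tr(ZQ(z))dz$. The optimal couplings are thus the maximizers of $\cI$. We call $\cI_{\max}$ its maximum.

\subsection{An Optimality Criterion}
\begin{Lem}\label{L-Slack}
Let $f\in\cP_2^{ac}$ and $R\in\cD_2$. Let $B$ be a potential with $\Tr(BR)<\infty$ and $B^*\in L^1(f\,dz)$. For each $Q\in\cC(f,R)$,
$$
\cI(Q)\le\int B^*(z)f(z)dz+\Tr(BR),
$$
with equality if and only if $Q(z)$ is carried by $G_z$ for $f$-a.e. $z$.
\end{Lem}

\begin{proof}
By \eqref{fubini}, the difference between the two sides is $\int\Tr(H_zQ(z))dz$, and $H_z\ge0$.
\end{proof}

We call $B$ an \emph{optimal potential} if the right hand side above equals $\cI_{\max}$. If equality holds in the lemma for some $Q$, then both $Q$ and $B$ are optimal.

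The midpoint of two distinct pure couplings is not pure. Hence \emph{the Brenier property holds as soon as all optimal couplings are pure}. This is the case if some optimal potential satisfies $\dim G_z\le1$ for $f$-a.e. $z$.

For $V=V^*\in\cL(\fH)$, let $e_V(z)$ be the lowest eigenvalue of $c(z)-V$ and $\Pi_V(z)$ its spectral projection. The potential $B_V=\frac12(|Z|^2-V)$ satisfies $B_V^*(z)=\frac12(|z|^2-e_V(z))$, and its ground space is the range of $\Pi_V(z)$. The function $e_V$ is continuous and $|e_V-d|\le\|V\|$. Thus (H1) says that some $B_V$ is optimal. Conversely, given $f$ and $V$, set
\begin{equation}\label{QV}
Q_V(z)=f(z)\frac{\Pi_V(z)}{\Tr\Pi_V(z)},\qquad R_V=\int Q_V(z)dz.
\end{equation}
One has $\Tr(c(z)Q_V(z))\le(d+2\|V\|)f(z)$ and $|Z|^2\le2c(z)+2|z|^2$, so that $R_V\in\cD_2$. By Lemma \ref{L-Slack}, $Q_V$ and $B_V$ are optimal for $(f,R_V)$.

\section{Optimal potentials for $\cE_\hb$}

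\begin{Thm}\label{T-KS}
Let $f\in\cP_2^{ac}$ and $R\in\cD_2$. There exists an optimal potential. For any optimal potential $B$, with $a=B^*$, the following hold.

\noindent
(a) A coupling $Q$ is optimal if and only if $Q(z)$ is carried by $G_z$ for $f$-a.e. $z$.

\noindent
(b) The convex function $a$ is differentiable $f$-a.e., and at each point of differentiability
\begin{equation}\label{KL}
\la\phi|Z|\psi\ra=\nabla a(z)\la\phi|\psi\ra\qquad\text{for all }\phi,\psi\in G_z.
\end{equation}
Every optimal coupling satisfies $\Tr(ZQ(z))=f(z)\nabla a(z)$ a.e. In particular, $\nabla a$ is determined $f$-a.e. by $f$ and $R$.

\noindent
(c) If $R$ is injective, $\nabla a$ is one-to-one on a set of full $f$-measure.
\end{Thm}

\begin{proof}
\textit{Step 1: a maximizing sequence.} Take a maximizing sequence $(\tilde a_n,\tilde B_n)$ in \eqref{dual}, normalized by adding opposite constants so that $a_n=\frac12(|z|^2-\tilde a_n)$ satisfies $\int a_nf\,dz=0$. With $B_n=\frac12(|Z|^2-\tilde B_n)$,
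\begin{equation}\label{constr}
a_n(z)+B_n\ge z\cdot Z\ \text{ on }\cW,\qquad\Tr(B_nR)\to\cI_{\max}.
\end{equation}
Integrating the inequality against $f$ gives $t_n:=B_n-\bar z\cdot Z\ge0$, where $\bar z=\int zf\,dz$.

\step{Step 2: passing to the limit.} A sequence of nonnegative quadratic forms on a separable Hilbert space has a $\Gamma$-convergent subsequence, and the limit is a lower semicontinuous nonnegative quadratic form with values in $[0,+\infty]$ (see \cite[Theorems 8.5 and 11.10]{DalMaso}). Apply this to $t_n$ on $\cW$. The limit $t$ is invariant under multiplication of $\psi$ by a phase, hence Hermitian. Set $B=t+\bar z\cdot Z$. Since $\bar z\cdot Z$ is continuous on $\cW$, for each $\psi\in\cW$ one has $B[\psi]\le\liminf B_n[\psi]$, and there is a sequence $\psi_n\to\psi$ in $\cW$ such that $B_n[\psi_n]\to B[\psi]$.

The first property and Fatou's lemma, applied to $t_n$ and the eigenvectors of $R$, give $\Tr(BR)\le\cI_{\max}$. In particular $B$ is a potential. Now let $\psi\in\Dom B$ be a unit vector. By \eqref{constr},
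$$
a_n(z)\|\psi_n\|^2\ge z\cdot\la\psi_n|Z|\psi_n\ra-B_n[\psi_n].
$$
Hence $B^*\le\liminf a_n$. Using one fixed $\psi$, we also see that $B^*$ and, for large $n$, the $a_n$ are bounded below by $-C(1+|z|)$. By Fatou's lemma, $B^*\in L^1(f\,dz)$ and $\int B^*f\,dz\le0$. Lemma \ref{L-Slack} now shows that $B$ is optimal. It also gives (a).

\step{Step 3: the gradient.} The function $a$ is finite $f$-a.e. A convex function is differentiable at Lebesgue almost every point where it is finite. If $\psi\in G_z$ is a unit vector, then for all $z'$
$$
a(z')\ge z'\cdot\la\psi|Z|\psi\ra-B[\psi]=a(z)+(z'-z)\cdot\la\psi|Z|\psi\ra.
$$
Thus $\la\psi|Z|\psi\ra\in\partial a(z)$. Polarization gives \eqref{KL}, and (b) follows from (a).

\step{Step 4: injectivity.} By (a) and (b), for $f$-a.e. $z$ the function $a$ is differentiable at $z$ and $G_z\neq\{0\}$. Let $z,z'$ be two such points with the same gradient, and let $0\ne\psi\in G_z$. By convexity $a(z')-a(z)=(z'-z)\cdot\nabla a(z)$, so that $H_{z'}[\psi]=0$ by \eqref{KL}. By the Cauchy-Schwarz inequality, $H_z(\phi,\psi)=H_{z'}(\phi,\psi)=0$ for all $\phi\in\Dom B$. This space contains the eigenvectors of $R$, so it is dense in $\fH$. Therefore $(z'-z)\cdot Z\psi=(a(z')-a(z))\psi$. A nonzero real combination of the $Z_j$ has no eigenvector, so $z=z'$.
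\end{proof}

\noindent
\textbf{Remark.} In the classical theory, the differentiability of $a$ at $z$ reduces $\partial a(z)$ to a point, and Brenier's theorem follows. Here it only gives \eqref{KL}, which says that $G_z$ is a code detecting the errors $Z_j$ in the sense of Knill and Laflamme \cite{KL}. Such a space can have any dimension, as the even functions show. Purity therefore needs a different argument.

\section{Simplicity of the spectrum in one degree of freedom}

\begin{Thm}\label{T-Simple}
Let $d=1$ and $V=V^*\in\cL(\fH)$. The set of $z\in\bR^2$ such that $c(z)-V$ has a multiple eigenvalue is contained in a countable union of points and real analytic arcs.
\end{Thm}

We shall move $z$ into $\bC^2$, along the direction in which $z\cdot Z$ becomes a multiple of the annihilation operator $A$. The resolvent of $N-wA$ is very large on large parts of $\bC$, so that $V$ cannot be treated as a small perturbation. However, only one singular value of $N-wA-\lambda$ can be small, whatever $\lambda$ is.

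\begin{Lem}\label{L-Key}
Let $w,\lambda\in\bC$ with $|w|\ge2$. There is an integer $m\ge0$ such that
$$
|w|^{1/3}\|\phi\|\le252\,\|(N-wA-\lambda)\phi\|\qquad\text{for all }\phi\in\Dom N\text{ with }\phi_m=0.
$$
\end{Lem}

\begin{proof}
\textit{Step 1: a weighted recurrence.} The Hermite coefficients of $h=(N-wA-\lambda)\phi$ are $h_n=(n-\lambda)\phi_n-w\sqrt{n+1}\,\phi_{n+1}$. Set
$$
\alpha_n=|n-\lambda|,\quad\sigma_n=|w|\sqrt{n+1},\quad\gamma_n=|w|\sqrt{n+\tfrac12},\quad\kappa_n=|\alpha_n-\gamma_n|.
$$
Define weights by $\omega_0=|w|$ and $\omega_{n+1}=\omega_n\sigma_n^2/\gamma_n^2$. One has $\omega_{n+1}/\omega_n\ge\gamma_{n+1}/\gamma_n$ for $n\ge0$, and $\omega_{n+1}/\omega_n\le\sigma_n/\sigma_{n-1}$ for $n\ge1$. Since $\omega_0\ge\gamma_0$ and $\omega_1=2\sigma_0$, it follows that
$$
\gamma_n\le\omega_n\le\omega_{n+1}\le2\sigma_n.
$$
Let $Y_n=\omega_n|\phi_n|^2$, which tends to $0$, and $\rho_n=\alpha_n/\gamma_n$. Multiplying the inequality $\big|\sigma_n|\phi_{n+1}|-\alpha_n|\phi_n|\big|\le|h_n|$ by $\sqrt{\omega_{n+1}}/\sigma_n$ gives
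\begin{equation}\label{rec}
\big|\sqrt{Y_{n+1}}-\rho_n\sqrt{Y_n}\big|\le\sqrt{\omega_{n+1}}\,|h_n|/\sigma_n.
\end{equation}
If $\rho_n<1$, multiply \eqref{rec} by $2\sqrt{Y_{n+1}}$ and use $2\rho_n\sqrt{Y_nY_{n+1}}\le Y_n+\rho_nY_{n+1}$. This gives
\begin{equation}\label{fwd}
Y_{n+1}-Y_n+\kappa_n|\phi_{n+1}|^2\le4|h_n||\phi_{n+1}|.
\end{equation}
If $\rho_n\ge1$, multiply \eqref{rec} by $2\sqrt{Y_n}$ and use $2\sqrt{Y_nY_{n+1}}\le Y_n+Y_{n+1}$. This gives
\begin{equation}\label{bwd}
Y_n-Y_{n+1}+\kappa_n|\phi_n|^2\le4|h_n||\phi_n|.
\end{equation}

\step{Step 2: choosing $m$.} The quantity $\Delta(n)=\alpha_n^2-\gamma_n^2$ is a monic real polynomial of degree two in $n$. Hence $\{n\ge0:\rho_n<1\}$ is an interval $\{m,\dots,m'-1\}$, with $m=m'=0$ if it is empty. Let $n^*=n+1$ for $n$ in this interval, and $n^*=n$ otherwise. Each index $k\neq m$ is of the form $n^*$.

Assume that $\phi_m=0$, and set $\theta=4\|h\|\|\phi\|$. For $k<m$, sum \eqref{bwd} from $k$ to $m-1$. For $m<k\le m'$, sum \eqref{fwd} from $m$ to $k-1$. For $k\ge m'$, sum \eqref{bwd} from $k$ to infinity. Since $Y_m=0$ and $Y_n\to0$, we obtain
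$$
\sup_kY_k\le\theta,\qquad\sum_n\kappa_n|\phi_{n^*}|^2\le3\theta.
$$
The first bound gives $|\phi_{n^*}|^2\le\theta/\gamma_n$. With $K=|w|^{1/3}$, therefore,
\begin{equation}\label{split}
\|\phi\|^2\le\sum_n|\phi_{n^*}|^2\le\frac{3\theta}K+\theta\sum_{n:\,\kappa_n<K}\frac1{\gamma_n}.
\end{equation}

\step{Step 3: counting the turning points.} As $|w|\ge2$, one has $K\le\gamma_0$. Thus $\kappa_n<K$ implies $|\Delta(n)|=\kappa_n(\alpha_n+\gamma_n)\le3K\gamma_n$. In the block $4^j\le n+1<4^{j+1}$ one has $2^{j-1/2}|w|\le\gamma_n\le2^{j+1}|w|$. For $T\ge1$, the set $\{|\Delta|\le T\}$ consists of at most two intervals, of total length at most $2\sqrt{2T}$. It therefore contains at most $5\sqrt T$ integers. Taking $T=6K2^j|w|$ in the $j$th block, we get
$$
\sum_{n:\,\kappa_n<K}\frac1{\gamma_n}\le5\sqrt{12K/|w|}\,\sum_{j\ge0}2^{-j/2}\le60|w|^{-1/3}.
$$
By \eqref{split}, $\|\phi\|^2\le63|w|^{-1/3}\theta$, which is the claim.
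\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Simple}]
\textit{Step 1: an analytic set.} Let $V'=\frac12(1-V)$. For $(u,v,\lambda)\in\bC^3$, set
$$
L(u,v,\lambda)=N+V'-uA^*-vA-\lambda:\ \Dom N\to\fH.
$$
By \eqref{ladder}, $c(z)-V=2L(\zeta,\bar\zeta,0)+|z|^2$. Each $L(u,v,\lambda)$ is a compact perturbation of the isomorphism $N+1$, so this is a holomorphic family of Fredholm operators of index $0$. Near a point where the kernel has dimension $k$, a Schur complement reduces $L$ to a holomorphic $k\times k$ matrix whose kernel has the same dimension as $\Ker L$. Considering its minors, we see that
$$
\Sigma=\{(u,v,\lambda):\dim\Ker L(u,v,\lambda)\ge2\}
$$
is a complex analytic subset of $\bC^3$.

\step{Step 2: a bound on the slices.} The Weyl operator $D=\exp(uA^*-\bar uA)$ is unitary, preserves $\Dom N$, and satisfies $D^*AD=A+u$. Hence
$$
D^*L(u,v,\lambda)D=N-(v-\bar u)A-(\lambda+uv)+D^*V'D.
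$$
If the kernel of this operator has dimension at least two, then for any $m$ it contains a vector $\phi\neq0$ with $\phi_m=0$. Lemma \ref{L-Key} gives
\begin{equation}\label{slab}
|v-\bar u|\le\max\big(2,(252\|V'\|)^3\big)\qquad\text{on }\Sigma.
\end{equation}

\step{Step 3: the slices are discrete.} Fix $u$, and suppose that the analytic set $\{(v,\lambda):(u,v,\lambda)\in\Sigma\}$ is not discrete. It is not all of $\bC^2$, so it has a one-dimensional irreducible component $\Gamma$. By \eqref{slab}, the projection $(v,\lambda)\mapsto\lambda$ is proper on $\Gamma$. Therefore $\Gamma$ is the zero set of a monic polynomial in $v$ whose coefficients are entire functions of $\lambda$ (see \cite[Chapter 1]{Chirka}). The roots are bounded, so the coefficients are constant by Liouville's theorem. Thus $\Gamma$ is a line $\{v_0\}\times\bC$. This is impossible, because $L(u,v_0,\lambda)$ is invertible for large negative $\lambda$.

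\step{Step 4: the real points.} A hyperplane section lowers the local dimension by at most one, so $\dim\Sigma\le1$. Outside a countable set, $\Sigma$ is thus a smooth complex curve. Use the complex coordinates $(q,p,\lambda)$ defined by $u=(q+ip)/\sqrt2$ and $v=(q-ip)/\sqrt2$. Locally, the curve is a holomorphic graph over one of these three coordinates. At a point of $\Sigma\cap\bR^3$ this coordinate is real, so the corresponding $(q,p)$ lies on a real analytic arc. Countably many such graphs cover the curve, and the theorem follows.
\end{proof}

\noindent
\textbf{Remark.} Complexifying a parameter to exclude an identity between eigenvalues goes back to Thomas \cite{Thomas}. His method rests on a resolvent bound, which is not available here. The exponent $1/3$ is the usual subelliptic gain at a turning point, as in \cite{DSZ}. Generic simplicity theorems such as \cite{CH} vary the perturbation, whereas here $V$ is fixed and arbitrary. Theorem \ref{T-Simple} does not follow from irreducibility alone. Kippenhahn conjectured that an irreducible pencil of Hermitian matrices cannot be degenerate for all values of the parameters, and Laffey \cite{Laffey} disproved this; see \cite{KV} for a corrected version.

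\section{Applications I: the Brenier theorem in one degree of freedom}

\begin{Thm}\label{T-Brenier}
Let $d=1$, $f\in\cP_2^{ac}$ and $R\in\cD_2$. Assume that the supremum in \eqref{dual} is attained at $(\tilde a,\tilde B)$. Then $(f,R)$ has the Brenier property, and the optimal coupling is
$$
Q(z)=f(z)|\psi_z\ra\la\psi_z|,
$$
where $\psi_z$ is the normalized ground state of $c(z)-\tilde B$. Outside a closed Lebesgue null set, $|\psi_z\ra\la\psi_z|$ and the convex function $a=B_{\tilde B}^*$ are real analytic in $z$, and $\la\psi_z|Z|\psi_z\ra=\nabla a(z)$.
\end{Thm}

\begin{proof}
The potential $B_{\tilde B}$ is optimal. The set where $\dim G_z\ge2$ is closed, and it is null by Theorem \ref{T-Simple}. Theorem \ref{T-KS} gives the form of $Q$ and the gradient formula. A simple isolated eigenvalue and its Riesz projection depend analytically on $z$ (see \cite[Chapter VII]{Kato}).
\end{proof}

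The assumption of attainment disappears if the quantum marginal is imposed by a penalty, in the spirit of the generalized Wasserstein distance of Piccoli and Rossi \cite{PR}.

\begin{Thm}\label{T-Penal}
Let $d=1$, $f\in\cP_2^{ac}$, $R\in\cD_2$ and $\Lambda>0$. The problem
$$
E_\Lambda=\inf_{S\in\cD_2}\big(\cE_\hb(f,S)^2+\Lambda\|S-R\|_1\big)
$$
has a unique minimizer $S_\Lambda$. The pair $(f,S_\Lambda)$ satisfies \textup{(H1)}, hence all the conclusions of Theorem \ref{T-Brenier}. Moreover $\|S_\Lambda-R\|_1\le\cE_\hb(f,R)^2/\Lambda$, and $E_\Lambda\to\cE_\hb(f,R)^2$ as $\Lambda\to\infty$.
\end{Thm}

\begin{proof}
The set of self-adjoint $V$ with $\|V\|\le\Lambda$ is compact and metrizable for the weak operator topology. On this set consider
$$
J(V)=\int e_V(z)f(z)dz+\Tr(VR).
$$
For each $z$, $e_V(z)$ is an infimum of continuous functions of $V$. By Fatou's lemma, $J$ is upper semicontinuous, and it has a maximizer $V$. Let $S=R_V$ as in \eqref{QV}.

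By Theorem \ref{T-Simple}, $\Pi_V(z)$ has rank one a.e. Let $V_1$ be another point of the ball. For a.e. $z$, the derivative of $e_{V+t(V_1-V)}(z)$ at $t=0$ is $-\Tr((V_1-V)\Pi_V(z))$, and the difference quotients are bounded by $2\Lambda$. The maximality of $V$ therefore gives $\Tr((V_1-V)(R-S))\le0$. As $V_1$ is arbitrary,
\begin{equation}\label{sat}
\Tr(V(R-S))=\Lambda\|R-S\|_1.
\end{equation}
For any $S'\in\cD_2$ and $Q\in\cC(f,S')$,
$$
\begin{aligned}
\int\Tr(c(z)Q(z))dz+\Lambda\|R-S'\|_1&\ge\int\Tr((c(z)-V)Q(z))dz+\Tr(VR)\\&\ge J(V).
\end{aligned}
$$
By \eqref{sat}, both inequalities are equalities for $Q=Q_V$. The second one is an equality for no other $Q$. Hence $E_\Lambda=J(V)$, the only minimizer is $S$, and $B_V$ is optimal for $(f,S)$.

Taking $S'=R$ gives $E_\Lambda\le\cE_\hb(f,R)^2$, and with it the bound on $\|S-R\|_1$. If $(\tilde a,\tilde B)$ is admissible in \eqref{dual} and $\Lambda\ge\|\tilde B\|$, then $E_\Lambda\ge J(\tilde B)\ge\int\tilde af\,dz+\Tr(\tilde BR)$. This proves the convergence.
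\end{proof}

\section{Applications II: the Brenier property in arbitrary dimension}

Let $\Omega=(1+|Z|^2)^{1/2}$. The distance $\|\Omega(R-S)\Omega\|_1$ makes $\cD_2$ a complete metric space.

\begin{Thm}\label{T-AllD}
Let $d\ge1$ and $f\in\cP_2^{ac}$.

\noindent
(a) If the range of $R\in\cD_2$ is spanned by finitely many coherent states, then $(f,R)$ has the Brenier property.

\noindent
(b) The same holds if $f$ depends only on $|\zeta_1|,\dots,|\zeta_d|$, and $R\in\cD_2$ is injective and diagonal in the Hermite basis.

\noindent
(c) The set of $R$ such that $(f,R)$ has the Brenier property contains a dense $G_\delta$ subset of $\cD_2$.
\end{Thm}

\begin{proof}[Proof of (a)]
Let $F$ be the range of $R$, of dimension $n$, and let $B$ be an optimal potential. Then $F\subset\Dom B$. Denote by $B_F$ and $Z_F$ the compressions of $B$ and $Z$ to $F$. If $Q$ is optimal, the range of $Q(z)$ lies a.e. in $F\cap G_z$, hence in an eigenspace of $M(z)=B_F-z\cdot Z_F$.

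The eigenspaces of an $n\times n$ matrix $M$ are all one-dimensional if and only if $I,M,\dots,M^{n-1}$ are linearly independent. This is an open condition, invariant under scaling, and expressed by the nonvanishing of some minor. For generic $w\in\bC^d$, the coherent states spanning $F$ are eigenvectors of $w\cdot A$ with distinct eigenvalues. Now $w\cdot A=z_0\cdot Z$ for some $z_0\in\bC^{2d}$. So the condition holds for $z_0\cdot Z_F$, and thus for $M(tz_0)$ when $t$ is large. One of the minors is therefore a nonzero polynomial in $z$, and the condition holds for a.e. real $z$. All optimal couplings are pure.
\end{proof}

\begin{proof}[Proof of (b)]
In Step 1 of the proof of Theorem \ref{T-KS}, average $(\tilde a_n,\tilde B_n)$ over the rotations $\zeta_j\mapsto e^{i\theta_j}\zeta_j$. This preserves the constraint and the value, and makes $B_n$ diagonal. As $\bar z=0$, its entries are nonnegative. Each entry is bounded in $n$ because $R$ is injective, so along a subsequence the entries converge to numbers $b_\nu\in[0,\infty)$. Set $B[\psi]=\sum_\nu b_\nu|\psi_\nu|^2$. Then $\Tr(BR)\le\cI_{\max}$. Moreover $B^*\le\liminf a_n$, since the supremum defining $B^*$ can be restricted to finite Hermite expansions. As before, $B$ is optimal.

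Let $B^*(z)<\infty$, with all $\zeta_j\ne0$. After a rotation, $\zeta_j>0$. The off-diagonal entries of $H_z$ are then negative between neighboring multi-indices, and zero otherwise. Replacing each $\psi_\nu$ by $|\psi_\nu|$ does not increase $H_z[\psi]$, so this operation preserves $G_z$. Suppose that $\psi\in G_z$ and $\psi_\nu=0$. Testing the modified vector against the $\nu$th Hermite function shows that $\psi$ vanishes at all the neighbors of $\nu$. By induction $\psi=0$. Hence $\dim G_z\le1$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\pi(Q)=\int\|Q(z)\|_2dz$, with the Hilbert-Schmidt norm. One has $\pi(Q)\le1$, with equality exactly when $Q$ is pure. Let $\cF_k$ be the set of $R$ having an optimal coupling with $\pi(Q)\le1-1/k$. The Brenier property holds outside $\bigcup_k\cF_k$.

The operators in (a) are dense in $\cD_2$. Indeed, coherent states are total in $\cW$, so one can truncate the spectral decomposition, approximate the eigenvectors by finite combinations of coherent states, add a small mixture of these coherent states, and normalize. By Baire's theorem, it suffices to show that no $R$ as in (a) is a limit of operators $R_n\in\cF_k$. Suppose that it is.

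\step{Step 1: upper semicontinuity of the cost.} Let $P$ be the projection on the range $F$ of $R$, and let $Q$ be the optimal coupling of $f$ and $R$. For large $n$, $PR_nP$ is invertible on $F$. The operators $T_n=R_nP(PR_nP)^{-1}$ converge in $\cL(F,\cW)$ to the inclusion. They satisfy $T_n(PR_nP)T_n^*\le R_n$, because $R_n^{1/2}P(PR_nP)^{-1}PR_n^{1/2}$ is an orthogonal projection.

Choose $\theta_n\to1$ such that $\theta_nR\le PR_nP$ and $\theta_n\|T_n\|^2\le1$, and set $Q_n'=\theta_nT_nQT_n^*$. The remainders $f_n=f-\Tr Q_n'$ and $S_n=R_n-\int Q_n'dz$ are nonnegative and have the same mass $\eps_n$. Adding $f_n(z)S_n/\eps_n$ to $Q_n'$ (or nothing if $\eps_n=0$) gives an element of $\cC(f,R_n)$. The added cost is at most $2\int|z|^2f_n\,dz+2\Tr(|Z|^2S_n)$, which tends to $0$. The cost of $Q_n'$ tends to that of $Q$. Therefore $\limsup\cE_\hb(f,R_n)\le\cE_\hb(f,R)$.

\step{Step 2: a weak limit.} Let $Q_n$ be optimal for $(f,R_n)$, with $\pi(Q_n)\le1-1/k$. The functions $Q_n/f$ are bounded in the Hilbert space $L^2(f\,dz;\cL^2(\fH))$. Let $Q_\infty/f$ be a weak limit point. Then $Q_\infty\ge0$, $\Tr Q_\infty\le f$ and $\int Q_\infty dz=R$. Comparing total masses gives $Q_\infty\in\cC(f,R)$. The cost and $\pi$ are convex and, by Fatou's lemma, lower semicontinuous for the norm. They are thus weakly lower semicontinuous. By Step 1, $Q_\infty$ is optimal, and $\pi(Q_\infty)\le1-1/k$. This contradicts (a).
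\end{proof}

\section{Counterexamples}

\subsection{An injective density operator with no optimal transport map}
The first example hides a finite-dimensional system in the oscillator by cutting the cell of the Zak transform \cite{Zak}, an idea familiar from the codes of Gottesman, Kitaev and Preskill \cite{GKP}.

\begin{Thm}\label{T-Zak}
Let $d=1$ and $f\in\cP_2^{ac}$. There are an injective $R\in\cD_2$ and an optimal coupling $Q\in\cC(f,R)$ which has rank four wherever $f>0$. Moreover:

\noindent
(a) if $\int e^{\eps|z|}f(z)dz<\infty$ for some $\eps>0$, then $Q$ is the only optimal coupling, so that no optimal coupling is pure;

\noindent
(b) if $f(z)\ge\eps(1+|z|)^{-k}$ for some $\eps,k>0$, there are infinitely many optimal couplings.
\end{Thm}

By Theorem \ref{T-Brenier}, (H1) fails for these pairs.

\begin{proof}
\textit{Step 1: the potential.} Let $L=\sqrt{2\pi}$ and $U=(0,L)^2$. The formula
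$$
(\cZ F)(s+nL)=L^{-1/2}\int_0^LF(s,t)e^{inLt}dt,\qquad s\in(0,L),\ n\in\mathbf Z,
$$
defines a unitary map from $L^2(U)$ to $L^2(\bR)$. On $H^1_0(U)$ it intertwines $s+i\partial_t$ with $y$, and $-i\partial_s$ with $-i\partial_y$. Cut $U$ into four open squares $U_j$ of side $\ell=L/2$. Then $\cW_0=\cZ\big(\bigoplus_jH_0^1(U_j)\big)$ is a closed subspace of $\cW$. Let $B$ be the potential equal to $\frac12|Z|^2$ on $\cW_0$ and to $+\infty$ elsewhere.

\step{Step 2: the ground spaces.} On $\cW_0$ the parameter $z$ is a pure gauge. Namely, if $\psi=\cZ(e^{i(ps-qt)}F)$, then
$$
\la\psi|c(z)|\psi\ra=\|(s+i\partial_t)F\|^2+\|\partial_sF\|^2=:\mathfrak q[F].
$$
If $s_j$ is the abscissa of the center of $U_j$, the further gauge $e^{is_jt}$ replaces $s$ by $s-s_j$. The restrictions of $\mathfrak q$ to the four spaces $H^1_0(U_j)$ are thus unitarily equivalent. In this gauge, $\mathfrak q[F]^{1/2}$ differs from $\|\nabla F\|$ by at most $\frac\ell2\|F\|$. By the min-max principle, the two lowest eigenvalues on one square satisfy
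$$
\sqrt{\mu_2}-\sqrt{\mu_1}\ge(\sqrt5-\sqrt2)\pi/\ell-\ell>0,
$$
since $\ell^2=\pi/2$. Let $\chi_j$ be the normalized ground state on $U_j$, extended by zero. By elliptic regularity it is real analytic in $U_j$, hence nonzero a.e. there. We have found that $B^*(z)=\frac12(|z|^2-\mu_1)$, and that $G_z$ has the orthonormal basis $\psi_{z,j}=\cZ(e^{i(ps-qt)}\chi_j)$, $1\le j\le4$.

\step{Step 3: the density operator.} Set
$$
Q(z)=\tfrac14f(z)\sum_j|\psi_{z,j}\ra\la\psi_{z,j}|,\qquad R=\int Q(z)dz.
$$
Since $\Tr(c(z)Q(z))=\mu_1f(z)$, one has $R\in\cD_2$. By \eqref{fubini}, $\Tr(BR)<\infty$. Lemma \ref{L-Slack} shows that $Q$ and $B$ are optimal. If $R\cZ F=0$, the Fourier transform of each $\bar\chi_jF$ vanishes on a set of positive measure. This transform is entire, so $F=0$. Thus $R$ is injective.

\step{Step 4: all the optimal couplings.} By Lemma \ref{L-Slack}, these are the functions $\sum_{j,k}M_{jk}(z)|\psi_{z,j}\ra\la\psi_{z,k}|$ with $M(z)\ge0$ and $\Tr M(z)=f(z)$ whose integral is $R$. Compare integral kernels on $U_j\times U_k$ and divide by $\chi_j\otimes\bar\chi_k$. The last condition becomes
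$$
\int\big(M_{jk}(z)-\tfrac14\delta_{jk}f(z)\big)e^{i(ps-qt)}dz=0\qquad\text{for all }(s,t)\in U_j-U_k.
$$
In case (a), the left hand side is real analytic on $\bR^2$, because $|M_{jk}|\le f$. It vanishes on an open set, hence everywhere, and $M=\frac14fI$. In case (b), let $g\ne0$ be a real Schwartz function whose Fourier transform vanishes on $[-L,L]^2$. Then $M=\frac14fI+\tau g\operatorname{diag}(1,-1,0,0)$ is a solution for all small real $\tau$.
\end{proof}

\subsection{Degenerate ground states for a bounded potential}
The second example rests on symmetry. In high dimension, a generic point of phase space can have a nonabelian stabilizer.

\begin{Thm}\label{T-Eight}
Let $d\ge8$. There are $V=V^*\in\cL(\fH)$ and a nonempty open set $O\subset\bR^{2d}$ on which the lowest eigenvalue of $c(z)-V$ has multiplicity three. For each $f\in\cP_2^{ac}$ with $\int_Of\,dz>0$, the pair $(f,R_V)$ satisfies \textup{(H1)} but does not have the Brenier property.
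\end{Thm}

\begin{proof}
The second statement follows from the first, since the optimal coupling \eqref{QV} is then not pure. It is enough to treat $d=8$, because for larger $d$ one can take $V\otimes I$.

\step{Step 1: the operator.} Identify $\fH$ with the symmetric Fock space over $\bC^4\oplus\bC^4$, and write $\zeta=(\beta,\gamma)$. Then
$$
z\cdot Z=\mathsf A_1^*(\beta)+\mathsf A_2^*(\gamma)+\mathsf A_1(\beta)+\mathsf A_2(\gamma),
$$
where $\mathsf A_1^*$ and $\mathsf A_2^*$ create quanta of the two species. The sector with $m$ quanta of the first species and $n$ of the second is
$$
\fH_{m,n}=\Sym^m\bC^4\otimes\Sym^n\bC^4\subset(\bC^4)^{\otimes(m+n)}.
$$
Let $K_0=\Sym^2\bC^4\subset\fH_{1,1}$. Let $K_1$ and $K_2$ be the orthogonal complements of $\Sym^3\bC^4$ in $\fH_{2,1}$ and in $\fH_{1,2}$. The projection $P$ on $K_0\oplus K_1\oplus K_2$ commutes with $N$ and with the diagonal action of $U(4)$. Set $V=6+2(N+1)P$, which is bounded. Then $B_V=(N+1)(I-P)$ vanishes on the range of $P$, and is at least $1$ on its orthogonal complement.

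\step{Step 2: first order splitting.} For $S\in K_0$, let $\iota_\beta S$ be the contraction of $S$ with $\bar\beta$. The vector $\mathsf A_1^*(\beta)S$ is $\sqrt2$ times the symmetrization of $\beta\otimes S$ in its first two indices. Its squared norm is $|\beta|^2\|S\|^2+\|\iota_\beta S\|^2$. Its component in $\Sym^3\bC^4$ has squared norm $\frac23(|\beta|^2\|S\|^2+2\|\iota_\beta S\|^2)$. The same formulas hold for the second species. Thus $P(z\cdot Z)P=T+T^*$, where $T:K_0\to K_1\oplus K_2$ satisfies
$$
3\|TS\|^2=(|\beta|^2+|\gamma|^2)\|S\|^2-\|\iota_\beta S\|^2-\|\iota_\gamma S\|^2.
$$
Assume that $\beta,\gamma$ are linearly independent, and let $W=\{\beta,\gamma\}^\perp\simeq\bC^2$. The largest eigenvalue of $T+T^*$ is $\sigma=((|\beta|^2+|\gamma|^2)/3)^{1/2}$, and its eigenspace is
$$
E(z)=\{S+TS/\sigma:\ S\in\Sym^2W\}.
$$
The subgroup $U(W)\subset U(4)$ fixes $\beta$ and $\gamma$. It acts irreducibly on the three-dimensional space $E(z)$.

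\step{Step 3: the degeneracy is exact.} Let $z$ range over a closed ball on which $\beta,\gamma$ are independent. For small $\eps>0$, let $P_\eps$ be the spectral projection of $B_V-\eps z\cdot Z$ on $(-\infty,\frac12)$. By analytic perturbation theory \cite[Chapters II and VII]{Kato}, uniformly in $z$ and in operator norm,
$$
P_\eps=P+O(\eps),\qquad\eps^{-1}(B_V-\eps z\cdot Z)P_\eps=-P(z\cdot Z)P+O(\eps).
$$
Hence, for one small $\eps$ and all these $z$, the three lowest eigenvalues of $B_V-\eps z\cdot Z$ are separated from the others. Their spectral subspace $E_\eps(z)$ is so close to $E(z)$ that the orthogonal projection from $E_\eps(z)$ to $E(z)$ is bijective.

The group $U(W)$ commutes with $B_V-\eps z\cdot Z$ and with this projection. It therefore acts irreducibly on $E_\eps(z)$. By Schur's lemma the three eigenvalues coincide. Take for $O$ the interior of the ball, multiplied by $\eps$.
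\end{proof}

\end{document}
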